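# Completeness of the exact scaling mappings between experiments on quantum gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-dependent dilatation of space, combined with a change of clock, lets one experiment on an interacting quantum gas simulate another exactly. Here we prove the converse, from a single final image. Suppose that the mean density at the end of one experiment can be inferred, by any rule at all, from the one-body density matrix at the end of another, for every common initial state. Then the two experiments are related at all intermediate times by a dilatation and an accelerated frame, and so are all their correlation functions. The result holds for Bose and Fermi mixtures in two and three dimensions, with a broad class of traps and pair potentials, and for the one-dimensional Bose gas with contact interactions. It requires that the interactions are not off during any time interval and that the trap produces no perfect focus. In particular, trap anisotropy and the sign of the interaction cannot be mapped away, and homogeneity of the interaction is necessary for any non-trivial dilatation.

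---

Transformations of space and time have long served to relate quantum problems that look different. A standard example turns the free particle into the harmonic oscillator [1]. Among many-body systems, the same transformation gives exact solutions for scale-invariant gases [2,3] and for gases with suitably modulated couplings [4]. Wamba, Pelster and Anglin formulated it as an identity between Heisenberg field operators, valid for any initial state and any homogeneous pair interaction, so that one experiment can simulate another even when neither can be solved [5]. The identity has since been extended to dissipative systems [6,7].

These results give sufficient conditions. They leave open whether some other mapping could reach an anisotropic trap, reverse an interaction, or dispense with homogeneity. The known classifications for nonlinear Schrödinger equations [8,9] assume from the outset that the mapping is a local change of variables, valid at every time. An experimenter needs much less: only the final data must be convertible, and the conversion may be non-local. Inverse problems do use final data alone, either the evolution operator [10,11] or the scattering operator [12–14]. In those works, however, the unknown potential is a decaying perturbation of a prescribed reference dynamics, and the operators being compared are assumed equal.

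Here we show that the scaling mappings are complete, with no assumption on the form of the mapping and with data from one time only. The traps are unknown and need not decay. Our main tool is the high-velocity method of Enss and Weder [12], used in a new role: a fast particle records where a slow one was at the instant of their collision. That interactions can reveal what linear evolution hides is an idea known from nonlinear wave equations [15].

We set $\hbar=1$ and consider finitely many bosonic or fermionic species $n$, with masses $M_n$, in $D$ dimensions. An *experiment* consists of a duration $T$, traps $V_n$ and pair potentials $U_{nm}=U_{mn}$. Its fields obey

$$
i\partial_t\hat\psi_n(\mathbf r,t)=\Big[-\frac{\nabla^2}{2M_n}+V_n(\mathbf r,t)+\sum_m\int d^Dr'\,U_{nm}(\mathbf r-\mathbf r',t)\,\hat\psi_m^\dagger(\mathbf r',t)\hat\psi_m(\mathbf r',t)\Big]\hat\psi_n(\mathbf r,t).\tag{1}
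$$

The traps are smooth functions

$$
V_n(\mathbf r,t)=\tfrac12M_n\,\mathbf r\cdot K_n(t)\,\mathbf r+w_n(\mathbf r,t).\tag{2}
$$

Here $K_n$ is any real symmetric matrix. All spatial derivatives of $w_n$ of order at least one are bounded, and all its derivatives, including those in time, are polynomially bounded. This allows gravity, optical lattices, Gaussian beams and smooth disorder.

For $D=2,3$, each pair potential is even in $\mathbf r$ and is a sum $U^{(1)}+U^{(2)}$. The core $U^{(1)}$ is supported in a fixed ball and is continuous in $t$ with values in $L^\beta$, for some finite $\beta>D/2$. The tail $U^{(2)}$ is continuous, is $C^1$ in $\mathbf r$, and satisfies

$$
|U^{(2)}|+\langle r\rangle|\nabla U^{(2)}|\le C\langle r\rangle^{-s},\qquad s>\tfrac12,\quad \langle r\rangle=(1+r^2)^{1/2}.
$$

This includes van der Waals and dipolar potentials with a finite core, and all power laws $r^{-s}$ with $\frac12<s<2$. For $D=1$ we take one species of bosons with $U=g(t)\delta(x)$ and smooth $g$, as in the numerical example of Ref. [5].

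We compare two experiments A and B on the same gas, started from the same state, under two conditions.

**(I) The gas interacts.** There is a set of pairs $(n,m)$ connecting all species such that, in both experiments, none of these $U_{nm}$ vanishes identically during any time interval. For a single species the pair is $(n,n)$.

**(F) There is no perfect focus.** In neither experiment is there a species $n$ and two times $t\ne t'$ such that *all* solutions of $\ddot{\mathbf Y}=-K_n\mathbf Y$ vanishing at $t$ also vanish at $t'$.

Condition (F) holds for every duration if $K_n=0$, or if $K_n$ is static with two incommensurate frequencies. By Sturm comparison it also holds whenever $K_n\le\omega^2$ and $T<\pi/\omega$.

**Theorem.** *Under (I) and (F), the following are equivalent.*

*(a) Any two initial states, pure or mixed, with at most two particles, that give the same one-body density matrix at the end of A also give the same mean densities at the end of B.*

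*(b) There are smooth functions $\lambda(t)>0$, $\boldsymbol\xi(t)$ and $c_n(t)$, with $\lambda(0)=1$, $\dot\lambda(0)=0$ and $\boldsymbol\xi(0)=\dot{\boldsymbol\xi}(0)=0$, such that $\tau(t)=\int_0^t\lambda^2dt'$ satisfies $\tau(T_B)=T_A$, and*

$$
V_n^B(\mathbf r,t)=\lambda^2V_n^A(\lambda\mathbf r+\boldsymbol\xi,\tau)+\frac{M_n}{2}\Big(\frac{\ddot\lambda}{\lambda}-\frac{2\dot\lambda^2}{\lambda^2}\Big)r^2+M_n\Big(\frac{\ddot{\boldsymbol\xi}}{\lambda}-\frac{2\dot\lambda\dot{\boldsymbol\xi}}{\lambda^2}\Big)\cdot\mathbf r+c_n,\tag{3}
$$

$$
U^B_{nm}(\mathbf r,t)=\lambda^2U^A_{nm}(\lambda\mathbf r,\tau).\tag{4}
$$

*When they hold, the fields are related at all times, and for all particle numbers, by*

$$
\hat\psi^B_n(\mathbf r,t)=\lambda^{D/2}e^{i\theta_n}\hat\psi^A_n(\lambda\mathbf r+\boldsymbol\xi,\tau),\qquad \theta_n=-\frac{M_n}{\lambda}\Big(\frac{\dot\lambda r^2}{2}+\dot{\boldsymbol\xi}\cdot\mathbf r\Big)+\chi_n(t),\tag{5}
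$$

*where $\chi_n(0)=0$ and $\dot\chi_n=-c_n-M_n\dot{\boldsymbol\xi}^2/2\lambda^2$.*

That (b) implies (5), and hence (a), is essentially the identity of Ref. [5], with the moving frame of Ref. [4]. The new statement is that (a) implies (b). It is proved in the Supplementary Material.

This implication is entirely an effect of interactions. For an ideal gas, (a) holds for *any* two experiments, since their one-body density matrices are related by a unitary operator. An arbitrarily weak interaction obeying (I) reduces this freedom to the functions $\lambda$, $\boldsymbol\xi$ and the trivial energy offsets $c_n$.

The theorem also lets one decide whether a proposed simulation is exact. The quadratic part of (3) reads

$$
K_n^B(t)=\lambda^4K_n^A(\tau)+\frac{\ddot\lambda}{\lambda}-\frac{2\dot\lambda^2}{\lambda^2}.\tag{6}
$$

Its trace, with $\dot\tau=\lambda^2$, is an initial-value problem that fixes $\lambda$. The gradient of (3) at the origin then fixes $\boldsymbol\xi$, and it only remains to check (3), (4) and the duration.

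Three restrictions follow. First, the traceless part of $K_n$ is merely multiplied by $\lambda^4$, so no interaction schedule makes an isotropic harmonic trap simulate an anisotropic one exactly. Second, (4) preserves the sign of the interaction.

Third, suppose that only the strength of the interaction is tunable, so that a pair in (I) has $U^{A,B}=g_{A,B}(t)\,\mathsf u(\mathbf r)$. If $\lambda$ is not constant, (4) gives $\mathsf u(\lambda\mathbf r)\propto\mathsf u(\mathbf r)$ for an interval of values of $\lambda$. Such values form a multiplicative group, so they comprise all $\lambda>0$. The proportionality factor is continuous and multiplicative, hence a power of $\lambda$. The homogeneity assumed in Ref. [5] is therefore necessary: without it $\lambda\equiv1$, and B is just A in an accelerated frame.

As a concrete example, let A be free expansion of the one-dimensional gas at constant coupling $g\neq0$. By (3), the only experiments obeying (I) and (F) that it simulates have harmonic traps, with a possible uniform force. For a static frequency $\omega$, Eq. (6) forces $\lambda=\sec\omega t$. Hence $g_B(t)=g\sec\omega t$ and $\tan\omega T_B=\omega T_A$. The ramp found in Ref. [5] is the only one that works, even if only the final mean density is wanted.

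Condition (F) can be dropped if (a) is required throughout the experiments, as it is in the usual mappings.

**Corollary.** *Assume (I) only. Let $\sigma:[0,T_B]\to[0,T_A]$ be a continuous increasing bijection, and suppose that (a) holds whenever B is stopped at $t$ and A at $\sigma(t)$. Then (b) holds.*

For a single image, on the other hand, a focus can produce further equivalences. Keep the one-dimensional gas in a static trap for several half-periods, with coupling $g_k/|\cos\omega t|$, $g_k>0$, between the $k$th pair of consecutive zeros of the cosine. We show in the Supplementary Material that the final many-body state does not depend on the order of the $g_k$. Reordered experiments are not related by (b), because (6) would force $\lambda\equiv1$. This coupling diverges at isolated instants, as it does at the end of the example in Ref. [5]. We do not know whether such exceptions exist for bounded couplings.

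The theorem does not cover zero-range interactions in $D=2,3$, spin-changing collisions, gauge fields, or traps steeper than harmonic. Its proof uses arbitrarily fast particles, so it leaves room for approximate simulation in a limited energy range. Within its scope, it settles which experiments simulate each other exactly, and it shows that a protocol reproducing one mean density for all initial states reproduces every correlation function at every time.

---

## Supplementary Material

**Notation and cited estimates**

We drop boldface for vectors. Let $u_n(t)$ be the one-particle propagator from $0$ to $t$, generated by $h_n(t)=p^2/2M_n+V_n$. For a pair of species $(n,m)$ at positions $(x,y)$, let $\mathcal U$ and $\mathcal U_0$ be the propagators with and without interaction, and define

$$
S=\mathcal U_0(T,0)^\dagger\,\mathcal U(T,0).
$$

For identical particles we let these operators act on all of $L^2(\mathbb R^{2D})$. They commute with the exchange operator $\mathcal X$, and physical states lie in the range of $1\pm\mathcal X$. For different species, terms containing $\mathcal X$ are to be omitted. Relative and center-of-mass coordinates are $r$ and $R$, and $\mathscr S$ is the Schwartz space.

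We use three facts from Yajima [16] (Theorems 1.4 and 2.1, Remark 1.5 and Lemma 2.2), which build on Fujiwara [17].

1. Each $u_n(t)$ is an isomorphism of $\mathscr S$ and is differentiable in $t$ there. With our smooth traps it is therefore smooth in $t$.
2. For small $|t-t'|$, $\mathcal U_0(t,t')$ maps $L^1_rL^2_R$ to $L^\infty_rL^2_R$ with norm at most $C|t-t'|^{-D/2}$.
3. For $D=2,3$, the unitary propagator $\mathcal U$ exists, is unique, and obeys Duhamel's formula and the Strichartz estimates

$$
\Big\|\int\mathcal U(T,t)J(t)\,dt\Big\|\le C\|J\|_*,\qquad
\Big|\iint_{t'<t}\langle J'(t)|\mathcal U(t,t')J(t')\rangle\Big|\le C\|J'\|_*\|J\|_*.\tag{S-1}
$$

Here $\|\cdot\|_*$ is the norm of $L^1_tL^2+L^{\vartheta}_tL^{l}_rL^2_R$, with $1/l=\frac12+\frac1{2\beta}$ and $1/\vartheta=1-\frac D{4\beta}>\frac12$. We may assume $\frac12<s<1$.

**Derivation of the mapping identity from (b)**

Define unitary operators

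$$
(W_n(t)f)(x)=\lambda^{D/2}e^{i\theta_n(x,t)}f(\lambda x+\xi).\tag{S-2}
$$

Let $f(\tau)$ solve the one-particle equation of A. Direct differentiation shows that $W_nf(\tau(t))$ solves the one-particle equation with potential

$$
\lambda^2V_n^A(\lambda x+\xi,\tau)-\partial_t\theta_n-|\nabla\theta_n|^2/2M_n,
$$

which is (3). The terms linear in $\nabla f$ cancel because $\nabla\theta_n=-M_n(\dot\lambda x+\dot\xi)/\lambda$.

Conjugation by $W_n\otimes W_m$, together with $\dot\tau=\lambda^2$, turns $U^A_{nm}$ into (4). Since $W_n(0)=1$, the many-body propagator of B at time $t$ is that of A at time $\tau(t)$, followed by $W_n(t)$ on every particle. This is (5), and (a) follows. The mapping also leaves $S$ unchanged.

**Fast probe particles**

Fix species $m$ and omit its index. For $z\in\mathbb R^{2D}\setminus\{0\}$, let $Y=Y_z$ solve $\ddot Y=-KY$ with $(Y(0),\dot Y(0))=z$. Its zeros are simple, and hence finite in number. For $v\ge1$ and a suitable real phase $\alpha_v(t)$, the function

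$$
F_v(y,t)=e^{i\alpha_v(t)+iMv\dot Y(t)\cdot y}f_v(y-vY(t),t)\tag{S-3}
$$

solves the one-particle equation exactly when the profile $f_v$ obeys

$$
i\partial_tf_v=\Big[\frac{p^2}{2M}+\frac M2\,y\cdot Ky+w(y+vY,t)-w(vY,t)\Big]f_v.\tag{S-4}
$$

The commutator of this generator with a monomial of degree $k$ in $y$ and $p$ is a sum of monomials of degree at most $k$. Their coefficients are bounded uniformly in $v$, because the spatial derivatives of $w$ are bounded. Gronwall's inequality now shows that if the profiles lie in a bounded subset of $\mathscr S$ at one time, then $f_v$ and $\partial_tf_v$ stay bounded in $\mathscr S$, uniformly in $v$ and $t$.

We call such a family, normalized in $L^2$, a *probe*. Its profile can be prescribed at any one time, and at any other time it converges in $\mathscr S$ along a subsequence. The same initial wave functions define a probe in both experiments, with the same $z$.

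For $a,b\in\mathscr S$ write $a(t)=u_n(t)a$, $b(t)=u_n(t)b$, and

$$
\Phi_a=a\otimes F_v(0),\qquad\Phi_b=b\otimes F_v(0).
$$

All limits below are for $v\to\infty$.

**Collisions in two and three dimensions**

For $e\in\mathbb R^D\setminus\{0\}$ and normalized $f\in\mathscr S$, set $U_f=U(\cdot,t_0)*|f|^2$ and

$$
G_{e,f}(x)=\int_{-\infty}^{\infty}\big[U_f(x-\eta e)-U_f(-\eta e)\big]\,d\eta.\tag{S-5}
$$

Since $|\nabla U_f|\le C\langle r\rangle^{-1-s}$, this function is Lipschitz in $x$ and continuous in $e$.

**Lemma 1.** *For every probe, $\|(S-1)\Phi_b\|\to0$. Let $a\perp b$ and $\mathcal M_v=i\langle\Phi_a|(S-1)(1\pm\mathcal X)\Phi_b\rangle$. If $Y$ has no zero in $[0,T]$, then $v\mathcal M_v\to0$. If its only zero is $t_0\in(0,T)$, with $e=\dot Y(t_0)$ and $f_v(t_0)\to f$, then*

$$
v\mathcal M_v\to\langle a(t_0)|G_{e,f}|b(t_0)\rangle.
$$

*Proof.* Put $\Phi_b(t)=b(t)\otimes F_v(t)$. The two factors are rapidly decreasing about points a distance $v|Y(t)|$ apart. Therefore

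$$
\|U^{(2)}\Phi_b(t)\|\le C\langle vY\rangle^{-s},\qquad\|U^{(1)}\Phi_b(t)\|_{L^l_rL^2_R}\le C_k\langle vY\rangle^{-k}
$$

for every $k$. As the zeros of $Y$ are simple,

$$
\|U\Phi_b(\cdot)\|_*=O(v^{-s}+v^{-1/\vartheta})=o(v^{-1/2}).
$$

Duhamel's formula and (S-1) give the first claim. Applying Duhamel's formula twice gives

$$
\mathcal M_v=\int_0^T\langle\Phi_a(t)|U(1\pm\mathcal X)\Phi_b(t)\rangle\,dt+o(v^{-1}).
$$

Let $U_v=U(\cdot,t)*|f_v(t)|^2$. Because $\int\bar ab\,dx=0$ at all times, the direct part of the integrand equals

$$
\int\bar ab\,\big[U_v(x-vY)-U_v(-vY)\big]\,dx=O(\langle vY\rangle^{-1-s}).
$$

The exchange part is

$$
\iint(\bar aF_v)(x)\,U(x-y,t)\,(\bar F_vb)(y)\,dx\,dy=O(\langle vY\rangle^{-k}).
$$

If $Y$ has no zero, both parts integrate to $o(v^{-1})$.

Otherwise substitute $t=t_0+\eta/v$. At fixed $\eta$ we have $vY\to\eta e$ and $f_v\to f$. The exchange part contains the factor $e^{iMv\dot Y\cdot(x-y)}$, so it tends to zero by the Riemann–Lebesgue lemma. Dominated convergence in $\eta$ gives the stated limit. ∎

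**Lemma 2.** *If $U(\cdot,t_0)\ne0$, the functions $G_{e,f}$ separate the points of $\mathbb R^D$, even when $e$ is restricted to a dense set.*

*Proof.* Suppose that they all agree at $x\ne x'$. Translating $f$ and using continuity in $e$, we find that

$$
H=U_f(x+\cdot)-U_f(x'+\cdot)=O(\langle r\rangle^{-1-s})
$$

has zero integral along every line.

We now use the standard injectivity argument for the X-ray transform. Averaging over directions gives $H*|r|^{1-D}=0$. The Fourier transform of $|r|^{1-D}$ is a nonzero multiple of $1/|k|$ for $D\ge2$. Convolving with Schwartz functions whose transforms have compact support away from $k=0$, we see that $\hat H$ is supported at the origin. Thus $H$ is a decaying polynomial, so $H=0$.

Then $U_f$ is periodic and decays, so $U_f=0$. Since $f$ is arbitrary, $U(\cdot,t_0)=0$. ∎

Neither lemma uses evenness of $U$ when the species are different.

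**Collisions in one dimension**

For $D=1$ the order $1/v$ contains no information about position, so we must go to the next order. We set $M=1$.

Let $\gamma$ denote restriction to $x=y$. Define

$$
(\Gamma\Phi)(t)=\gamma\,\mathcal U_0(t,0)\Phi,\qquad(\Lambda q)(t)=\int_0^t\gamma\,\mathcal U_0(t,t')\gamma^\dagger q(t')\,dt',
$$

with $q\in L^2([0,T]\times\mathbb R)$. Fact 2 gives $\|\gamma\,\mathcal U_0(t,t')\gamma^\dagger\|\le C|t-t'|^{-1/2}$ at short times. By Schur's test, $\Gamma\Gamma^\dagger$ and $\Lambda$ restricted to an interval of length $\delta$ have norm $O(\delta^{1/2})$. Splitting $[0,T]$ into short intervals shows that $\Gamma$ and $\Lambda$ are bounded, and that the causal operator $1+i\Lambda g$ has a bounded inverse.

Duhamel's formula for the contact interaction then reads

$$
S-1=-i\Gamma^\dagger\mathcal T\Gamma,\qquad\mathcal T=g(1+i\Lambda g)^{-1}=g-ig\Lambda g-g\Lambda\mathcal T\Lambda g.\tag{S-6}
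$$

In particular $S=1$ on antisymmetric functions, so $S$ is determined by its bosonic part.

**Lemma 3.** *For every probe, $\|(S-1)\Phi_b\|\to0$. Let $a\perp b$ and $\mathcal M_v=i\langle\Phi_a|(S-1)\Phi_b\rangle$. If $Y$ has no zero, then $v^2\mathcal M_v\to0$. If its only zero is $t_0\in(0,T)$, with $e=\dot Y(t_0)>0$, then*

$$
v^2\mathcal M_v\to e^{-2}\langle a(t_0)|\,\dot g(t_0)\,x+g(t_0)\,p\,|b(t_0)\rangle.
$$

*Proof.* The function $q_b=\Gamma\Phi_b=b(x,t)F_v(x,t)$ obeys $\|q_b(t)\|\le C_k\langle vY\rangle^{-k}$. Hence $\|q_b\|=O(v^{-1/2})$, and $\|q_b\|=O(v^{-k})$ if $Y$ has no zero. This proves the first two claims.

Consider next the Born term

$$
\langle q_a|gq_b\rangle=\iint g\rho N\,dx\,dt,\qquad\rho=\bar ab,\quad N=|F_v|^2.
$$

Since $\int\rho\,dx=0$, we can write $\rho=\partial_xP$ with $P(\cdot,t)\in\mathscr S$. The continuity equation for $a$ and $b$ gives

$$
\int P\,dx=-\langle a(t)|x|b(t)\rangle,\qquad\int\partial_tP\,dx=-\langle a(t)|p|b(t)\rangle.
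$$

The probe obeys $\partial_tN+v\dot Y\partial_xN+\partial_xj=0$, where $j=\operatorname{Im}(\bar f_v\partial f_v)(x-vY,t)$.

A smooth time cutoff around $t_0$ changes the Born term by $O(v^{-k})$, so we may divide by $\dot Y$. Integrating by parts,

$$
\langle q_a|gq_b\rangle=-\iint gP\,\partial_xN=-\frac1v\iint\Big[\partial_t\Big(\frac{gP}{\dot Y}\Big)N+\frac{g\rho}{\dot Y}\,j\Big]+O(v^{-k}).
$$

Substitute $t=t_0+\eta/v$. The term containing $j$ becomes proportional to $\int\rho\,dx=0$ in the limit. In the other term we use $\ddot Y(t_0)=-KY(t_0)=0$, and obtain

$$
v^2\langle q_a|gq_b\rangle\to-e^{-2}\int(\dot gP+g\,\partial_tP)\,dx\,\Big|_{t_0}.
$$

This is the claimed limit. Taking $g\equiv1$ also gives $\langle q_a|q_b\rangle=O(v^{-2})$.

It remains to bound the last two terms of $\mathcal T$. Define

$$
\Xi(x,y,t)=b(\min(x,y),t)\,F_v(\max(x,y),t).
$$

This function solves the non-interacting two-particle equation away from $x=y$. Its kink contributes a source:

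$$
(i\partial_t-h\otimes1-1\otimes h)\,\Xi=\gamma^\dagger\big(b\,\partial F_v-F_v\,\partial b\big)=\gamma^\dagger(ive\,q_b+E),\qquad\|E\|=O(v^{-1/2}).
$$

The probe starts far to the left, so $\|\Xi(0)\|=O(v^{-k})$. Solving for $\Xi$ and using $\gamma\Xi=q_b$ gives

$$
ve\,\Lambda q_b=q_b+i\Lambda E+O(v^{-k}).\tag{S-7}
$$

Thus $\|\Lambda q_b\|=O(v^{-3/2})$. Exchanging min and max, and solving backwards from $T$, gives $\|\Lambda^\dagger q_a\|=O(v^{-3/2})$. We also have $\|(g-g(t_0))q_{a,b}\|=O(v^{-3/2})$.

The last term of (S-6) therefore contributes $O(v^{-3})$. For the middle term, (S-7) gives

$$
\langle gq_a|\Lambda gq_b\rangle=\frac{g(t_0)^2}{ve}\big(\langle q_a|q_b\rangle+i\langle\Lambda^\dagger q_a|E\rangle\big)+O(v^{-3})=O(v^{-3}).\qquad∎
$$

**From the final density to the pair evolution**

Assume (a). We first show that $S_A=S_B$ on the physical states of every pair. This step needs neither (I) nor (F).

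Let $\Phi$ be an initial two-particle state, and let $\varrho$ be its one-body density matrix at the end of A, with trace 2. Compare two initial states: the equal mixture of $\Phi$ and the vacuum, and the one-particle mixed state $u^A(T_A)^\dagger(\varrho/2)u^A(T_A)$. Both give $\varrho/2$ at the end of A.

By (a), they give the same densities at the end of B. So the final densities produced by $\Phi$ in B are those of $W\varrho W^\dagger$, where $W=u^B(T_B)u^A(T_A)^\dagger$ on each species. As this holds for all $\Phi$, the unitary operator

$$
Z=\mathcal U^B\,\mathcal U^{A\dagger}(W\otimes W)^\dagger=\mathcal U_0^B\,S_BS_A^\dagger\,\mathcal U_0^{B\dagger}
$$

commutes with every smeared density operator. All propagators here run over the full experiment.

The smeared densities generate all bounded functions of $(x,y)$, or all symmetric ones for identical particles. This algebra is maximal abelian on the physical space. Hence $Z$ is multiplication by a function $\zeta(x,y)$.

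Choose a probe which in B ends as $e^{ivk\cdot y}f(y)$ up to a phase, with $k\ne0$. By Lemma 1 or Lemma 3,

$$
\|(S_BS_A^\dagger-1)(1\pm\mathcal X)\Phi_b\|\to0.
$$

By the Riemann–Lebesgue lemma, the square of this norm tends to a positive multiple of

$$
\iint|\zeta-1|^2\,|b(x,T_B)|^2|f(y)|^2\,dx\,dy.
$$

So $\zeta=1$ and $S_A=S_B$. Consequently $\mathcal M_v$ is the same in the two experiments.

We shall use the following fact repeatedly. If a linear map $Q:\mathscr S\to L^2$ satisfies $\langle a|Qb\rangle=0$ whenever $a\perp b$, then every $b$ is an eigenvector, so $Q$ is a multiple of the identity.

**Matching the clocks**

Fix a pair $(n,m)$ from (I), with $m$ as the probe species. In each experiment define the $D$-dimensional subspaces

$$
L(t)=\{z:Y_z(t)=0\}.
$$

Condition (F) says that $t\mapsto L(t)$ is injective. The Wronskian $\Omega(z,z')=Y_z\cdot\dot Y_{z'}-\dot Y_z\cdot Y_{z'}$ is independent of time, is the same in A and B, and vanishes on each of these subspaces.

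Let $L_*$ be any one of the subspaces, from either experiment. Then, in each experiment, $L_*\cap L(t)\ne\{0\}$ for only finitely many $t$. Otherwise there would be times $t_k\to t$, with $t_k\ne t$, and unit vectors $z_k\in L_*\cap L(t_k)$ converging to some $z\in L_*\cap L(t)$. Evaluating the Wronskian at $t_k$ would give

$$
0=\Omega(z,z_k)=Y_z(t_k)\cdot\dot Y_{z_k}(t_k)=(t_k-t)\big(|\dot Y_z(t)|^2+o(1)\big),
$$

which is impossible.

Take $\tau\in(0,T_A)$ with $U^A(\cdot,\tau)\ne0$, and let $L_*=L^A(\tau)$. By (F), every $z\in L_*$ outside finitely many proper subspaces has $\tau$ as the only zero of $Y^A_z$. The map $z\mapsto e=\dot Y_z^A(\tau)$ is an isomorphism from $L_*$ onto $\mathbb R^D$.

For $D\ge2$, Lemma 2 provides a profile $f$ and a non-empty open set of these $z$ for which $G_{e,f}$ is not constant. Prescribe that profile at time $\tau$ in A. Then $\lim v\mathcal M_v\ne0$ for some $a\perp b$. For $D=1$, Lemma 3 gives $\lim v^2\mathcal M_v\ne0$ for some $a\perp b$, because $g_A(\tau)\ne0$.

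In either case $Y_z^B$ must also have a zero. An open subset of $L_*$ is therefore covered by finitely many subspaces $L_*\cap L^B(t)$. One of them must be all of $L_*$, so $L^A(\tau)=L^B(t)$ for some $t$.

By (I), continuity and the symmetry between A and B, the curves $L^A$ and $L^B$ in the Grassmannian have the same image. Both are smooth and injective, and their velocities never vanish because zeros of $Y$ are simple. They also start at the same point. Hence

$$
L^A(\tau(t))=L^B(t)\tag{S-8}
$$

defines a smooth bijection $\tau:[0,T_B]\to[0,T_A]$ with $\dot\tau>0$. We set $\lambda=\sqrt{\dot\tau}$.

**Positions are mapped to positions**

For the slow species define

$$
W(t)=u_n^B(t)\,u_n^A(\tau(t))^\dagger.
$$

We claim that conjugation by $W(t)$ takes multiplication operators to multiplication operators. Since $W$ is strongly continuous, it suffices to treat the dense set of interior times at which $U^A(\cdot,\tau(t))\ne0$.

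Let $D\ge2$. For $z\in L^B(t)$ outside finitely many proper subspaces, the trajectory has exactly one zero in each experiment. Prescribe any profile $f$ at time $\tau(t)$ in A, and pass to a subsequence along which the profile at time $t$ in B converges. Lemma 1 and $S_A=S_B$ then give

$$
W\,G^A_{e,f}\,W^\dagger=G^B+\text{const}
$$

on $\mathscr S$, where $G^B$ is a function of the form (S-5). This is an equality of self-adjoint operators, since $\mathscr S$ is a core for both sides.

By Lemma 2 and the Lindelöf property, countably many of these $G^A_{e,f}$ separate points. They define a continuous injection on the $\sigma$-compact space $\mathbb R^D$, so every Borel function of $x$ is a Borel function of them. This proves the claim.

Let $D=1$. By (S-8), the linear functionals $z\mapsto Y_z^A(\tau(t))$ and $z\mapsto Y_z^B(t)$ have the same kernel. Thus $Y_z^A(\tau(t))=\mu(t)Y_z^B(t)$ for all $z$, with $\mu(0)=1$. Conservation of the Wronskian gives $\dot\tau=\mu^2$, so $\mu=\lambda$. At a common zero the velocities therefore satisfy $e_B=\lambda e_A$.

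With $X(t)=u(t)^\dagger xu(t)$ we have $u^\dagger(\dot gx+gp)u=d(gX)/dt$. Lemma 3 now says that

$$
\frac d{dt}\big[g_A(\tau(t))X_A(\tau(t))-g_B(t)X_B(t)\big]
$$

is a multiple of the identity. By continuity this also holds at $t=0$, where the coefficient of $p$ gives $g_A(0)=g_B(0)$. The bracket itself is therefore a multiple of the identity:

$$
g_A(\tau)\,WxW^\dagger=g_B(t)\,x+C(t).\tag{S-9}
$$

This proves the claim for $D=1$.

**The form of the mapping**

We now know that $Wx_jW^\dagger$ is multiplication by a real function $\varphi_j(x,t)$. Applying this operator to a Gaussian and using Fact 1 shows that $\varphi_j$ is smooth in $(x,t)$.

Write $M=M_n$, and differentiate using $\dot W=-ih^BW+i\dot\tau Wh^A$. The result, on $\mathscr S$, is

$$
\lambda^2\,Wp_jW^\dagger=M\partial_t\varphi_j+\tfrac12(\nabla\varphi_j\cdot p+p\cdot\nabla\varphi_j).\tag{S-10}
$$

The relation $[x_k,p_j]=i\delta_{jk}$ now gives $\nabla\varphi_j\cdot\nabla\varphi_k=\lambda^2\delta_{jk}$. So $\varphi/\lambda$ is a local isometry of Euclidean space, and

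$$
\varphi=\lambda O(t)x+\xi_n(t)
$$

with $O$ orthogonal.

The relation $[p_j,p_k]=0$ requires $\dot OO^T$ to be symmetric. It is also antisymmetric, so $O$ is constant. Since $W(0)=1$, we obtain $O=1$, $\lambda(0)=1$ and $\xi_n(0)=0$. Equation (S-10) at $t=0$ then gives $\dot\lambda(0)=0$ and $\dot\xi_n(0)=0$.

Thus $W$ acts on $x$ and $p$ exactly as the operator (S-2) does, with $\xi=\xi_n$. By irreducibility the two agree up to a smooth phase $\chi_n(t)$. Equation (3) follows for species $n$, with $\xi_n$ in place of $\xi$.

So far the clock $\tau$ was defined by the probe species $m$. But (6) now holds for species $n$, and it implies that $Y^A(\tau(t))/\lambda(t)$ is a trajectory of species $n$ in B, with the same initial data. Hence (S-8) holds for species $n$ too. By (F), the clock obtained with $n$ as the probe is the same $\tau$. Since the pairs in (I) connect all species, one function $\lambda$ serves for all of them.

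**The interactions**

For $D=1$, inserting $WxW^\dagger=\lambda x+\xi$ in (S-9) gives $g_B=\lambda g_A(\tau)$, which is (4).

For $D\ge2$, take any pair and transform A by $W_n\otimes W_m$. The resulting two-particle problem has the same traps as B, the same operator $S$, and pair potential

$$
U'(r,t)=\lambda^2U^A_{nm}(\lambda r+\xi_n-\xi_m,\tau).
$$

Probes evolve identically in this problem and in B. By Lemma 1, the functions (S-5) built from $U'-U^B_{nm}$ are constant, at every interior time, for all $f$ and a dense set of $e$. Lemma 2 gives $U'=U^B_{nm}$.

For a pair in (I), both $U^A_{nm}$ and $U^B_{nm}$ are even. So $U^A_{nm}$ is symmetric about both $0$ and $\xi_n-\xi_m$. If these points differed, it would be periodic, and then zero because it decays. By (I) and continuity, all $\xi_n$ coincide. This gives (4) and completes the proof of the theorem.

**Mappings that hold at all times**

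Under the hypothesis of the corollary, the step from the final density to the pair evolution gives $S_B(t)=S_A(\sigma(t))$ for every stopping time $t$. Condition (F) holds on all sufficiently short intervals, and $\sigma$ is uniformly continuous. We can therefore divide $[0,T_B]$ into finitely many intervals on which (F) holds in B, and on whose images it holds in A.

The theorem gives (b) on the first interval. Suppose that (b) holds up to a division point $t_1$, with $\tau(t_1)=\sigma(t_1)$. Extend $\lambda$, $\xi$ and $c_n$ smoothly, and use them to transform all of A. The result coincides with B up to $t_1$, and the transformation preserves $S$, (I) and (F).

Restarted at $t_1$, the transformed experiment and B have equal $S$ operators over the next interval. The proof above supplies a mapping on that interval, starting from the identity. Mappings of the form (S-2) are closed under composition, so (b) extends to the next division point.

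The resulting $\lambda$ and $\xi$ are $C^1$ and piecewise smooth. They obey the differential equations contained in (3), so they are smooth. ∎

**Evolution through a focus**

Set $M=\omega=1$ and take $N$ bosons. On $-\pi/2<t<\pi/2$, the mapping with $\lambda=\sec t$ relates the trapped gas with coupling $g/\cos t$ to the untrapped gas with constant $g>0$, for $-\infty<\tau<\infty$. Tao used this correspondence to continue the nonlinear Schrödinger evolution through the focus by means of the scattering operator [18].

For the untrapped gas, the wave operators are unitary. The scattering operator $S_g$ multiplies momentum-space wave functions by [19,20]

$$
\prod_{i<j}\frac{|k_i-k_j|-ig}{|k_i-k_j|+ig}.
$$

Because the mapping preserves the interaction picture, the trapped evolution has strong limits at $t=\pm\pi/2$. We continue it through those instants by continuity. Its half-period propagator is $u(\pi/2)^{\otimes N}S_g\,u(\pi/2)^{\otimes N}$.

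Up to a constant phase, $u(\pi/2)$ is the Fourier transform. The half-period propagator is therefore, again up to a constant phase, the parity operator times multiplication by

$$
\prod_{i<j}\frac{|x_i-x_j|-ig}{|x_i-x_j|+ig}.
$$

These operators commute for different values of $g$. Any reordering of the half-periods thus leaves the final state unchanged, for every $N$ and every initial state.
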